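# When Processor Topology Matters: Optimal CNOT Counts for Dense IQP Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent experiments on heavy-hex and square-lattice processors indicate that the cost of an Instantaneous Quantum Polynomial-time (IQP) circuit depends on how well its interaction graph fits the hardware. Such experiments cannot separate the limits of a processor from those of its compiler. We make this separation for two dense circuit families, within the model of parity networks. First, the fully connected IQP state on $n$ qubits can be prepared exactly on either lattice with $\binom n2+O(n^{9/5})$ nearest-neighbour CNOT gates and no additional qubits. This matches the all-to-all lower bound to leading order and improves the best known counts, $\frac23n^2$ on the square lattice and $\frac56n^2$ on heavy-hex. The same count holds for the diagonal unitary, given $O(n^{4/5})$ ancillas. Second, the complete tripartite circuit costs asymptotically one CNOT per interaction on the square lattice, but strictly more on heavy-hex, with any number of ancillas. Thus the leading-order topology penalty vanishes for one family and is unavoidable for the other.

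## 1 Introduction

Choosing a quantum processor for an algorithm requires an estimate of its two-qubit gate count on each candidate. Domingo et al. [1] used their library eigenkit to run IQP circuits on IBM's heavy-hex lattice and IQM's square lattice. They found that the better processor changes with the interaction graph. For example, their 54-qubit grid circuit compiled to 170 two-qubit gates on the square lattice and to 427 on heavy-hex. These counts come from particular compilations, which leaves open when a penalty is forced by the hardware.

The standard framework for this question is that of parity networks [2], and its main benchmark is the complete graph $K_n$. SWAP networks use three CNOT gates per pair [3]. Building on the parity encoding of [4], Klaver et al. [5] reduced this to two on a line. The Parity Twine networks of Dreier et al. [6] use $5/3$ on heavy-hex and $4/3$ on the square lattice, and reach the optimum of one with all-to-all connectivity. To our knowledge these remain the best counts. Xu et al. [7] improve the depth at two gates per pair, and Cao et al. [8] treat general graphs without connectivity constraints. Maslov [9] obtains about one gate per pair for Clifford states, by a spanning argument specific to Clifford angles. As for lower bounds, [6] proves $10/9$ on a line when no required parity is the sum of two others.

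We introduce a periodic lattice circuit in which every CNOT produces a new two-body parity, and use it to compare the two lattices (Table 1). The contributions are:

- **Optimal fully connected circuits.** One CNOT per pair suffices asymptotically on the heavy-hex, honeycomb and square lattices (Theorem 1).
- **An improvement for ancilla-free unitaries.** With arbitrary inputs and no spare qubit, $6/5$ gates per pair suffice on the square lattice and $3/2$ on heavy-hex (Proposition 2).
- **A separation between processors.** On heavy-hex, every dense three-colourable graph requires a constant factor more than one gate per edge. The square lattice attains one for the complete tripartite graph (Theorem 3).

**Table 1.** CNOT gates per interaction, to leading order.

| Interaction graph | Source | Square | Heavy-hex |
|---|---|---|---|
| Complete | Parity Twine [6] | $4/3$ | $5/3$ |
| Complete, ancilla-free unitary | Proposition 2 | $6/5$ | $3/2$ |
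| Complete | Theorem 1 | **1** | **1** |
| Complete tripartite | Theorem 3 | **1** | **at least $1+\varepsilon$** |

Section 2 describes the model and the construction. Section 3 proves the three results. Section 4 states their limitations, and Section 5 concludes.

## 2 Design

We first fix the circuit model (Section 2.1). We then define a circuit on the infinite lattice (Section 2.2) and turn it into a finite routine acting on blocks of variables (Section 2.3).

### 2.1 Circuit model

For a graph $G$ with $n$ vertices and $m$ edges, let
$$D_G(\theta)=\prod_i e^{i\theta_iZ_i}\prod_{ij\in E(G)}e^{i\theta_{ij}Z_iZ_j}.$$
The IQP state is $D_G(\theta)|+\rangle^{\otimes n}$ followed by a Hadamard gate on each qubit.

Each qubit carries a *label*, which is a sum of the variables $x_1,\dots,x_n$ over $\mathbb F_2$. A CNOT acts on adjacent qubits and adds the control's label to the target's. A $Z$ rotation on a qubit labelled $x_i+x_j$ implements the corresponding $ZZ$ rotation. A *parity network* for $G$ displays $x_i+x_j$ at some moment for every edge $ij$. It ends with $x_1,\dots,x_n$ on the data qubits and $0$ on all ancillas. We consider two versions.

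- A *unitary network* also starts with these labels. It implements $D_G(\theta)$ on arbitrary inputs.
- A *preparation network* starts with all labels $0$. On $n$ occasions, a Hadamard gate on a qubit labelled $0$ introduces a new independent label. It prepares $D_G(\theta)|+\rangle^{\otimes n}$.

In both versions $n$ labels are *introduced* without a CNOT, and each CNOT creates one more. Since $n+m$ distinct labels must occur, **every parity network has at least $m$ CNOT gates**.

Displaying $x_i+x_j$ is necessary for circuits made of these operations whenever $\theta_{ij}/\pi$ is irrational. Indeed, two phase functions that agree modulo $2\pi$ up to a constant have nonconstant Fourier coefficients that agree modulo $2\pi/2^n$.

We use two elementary routines.

- **Distant gates.** A CNOT or SWAP between qubits at distance $d$ costs $O(d)$ gates and leaves all other qubits unchanged.
- **Stars.** Suppose $r$ connected qubits hold single variables or zeros. All sums of one variable $x$ with the others can be displayed with $O(r)$ gates. Carry $x$ around a spanning tree by SWAPs, whose first CNOTs display the sums, and then undo the SWAPs.

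A family of $N$-qubit processors is *two-dimensional* if each has diameter $O(\sqrt N)$ and contains, as a subgraph, a heavy-hex ball of radius $\Omega(\sqrt N)$. This includes patches of bounded aspect ratio of the heavy-hex, honeycomb and square lattices, because each of these lattices is a subgraph of the next.

### 2.2 A periodic circuit without repeated labels

The circuit uses the three-round edge schedule of the honeycomb code [10]. It moves three streams of data through one another, much as in the hexagonal systolic array of Kung and Leiserson [11]. For now, labels are sums of formal *symbols*.

**Schedule.** The *sites* of the honeycomb are the points $p\in\mathbb Z^3$ with $|p|:=p_0+p_1+p_2\in\{0,1\}$. Coordinate indices are taken modulo 3. A site $u$ with $|u|=0$ is joined to $u+\mathbf e_g$ by an edge of *direction* $g$. The heavy-hex lattice has one additional qubit, a *link*, on each edge.

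Put $\kappa(p)=p_1+2p_2$. At time $\tau\in\mathbb Z$, the edge $\{u,u+\mathbf e_g\}$ is *active* if $\tau\equiv\kappa(u)-g\pmod3$. Its *target* is the endpoint with $|p|\equiv\tau\pmod 2$. The active direction at $p$ is $\kappa(p)-\tau$ if $|p|=0$, and $\tau-\kappa(p)$ if $|p|=1$. Hence the active edges form a perfect matching.

**Moving symbols.** The sites with $p_f=\lambda$ form an infinite path, called a *lane*. Along it, $h_f(p)=p_{f+1}-p_{f+2}$ increases in steps of one. For every triple $(f,\lambda,\sigma)$ with
$$\sigma\equiv\lambda\pmod2,\qquad \sigma\equiv1-f\pmod3,$$
introduce a symbol, called a *mover* of family $f$. It *arrives* at each site $p$ of its lane at time $\sigma+h_f(p)$.

We have $h_f(p)\equiv|p|-p_f\pmod2$ and $h_f(p)\equiv\kappa(p)-f|p|\pmod3$. A mover of family $f$ therefore arrives at $p$ at time $\tau$ exactly when
$$\tau\equiv|p|\pmod 2,\qquad \tau\equiv\kappa(p)+1-f(1+|p|)\pmod3.\tag{1}$$
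So exactly one mover $w(p,\tau)$ arrives at each target. By (1), the active direction there is $f+2$ if $|p|=0$ and $f+1$ if $|p|=1$. In both cases this is the edge through which the mover arrives.

Let $p'$ be the other endpoint of that edge. The same edge was active at time $\tau-3$, with target $p'$. We may thus define
$$a=w(p,\tau)=w(p',\tau-1),\qquad b=w(p,\tau-4)=w(p',\tau-3),\qquad c=w(p,\tau-2).$$
By (1) these movers belong to three different families. Since $a$ and $b$ cross the edge, the family of $c$ equals the direction of the edge.

**Gates.** We maintain the invariant that each site holds the sum of its last two arrivals. Before step $\tau$, site $p'$ holds $a+b$ and site $p$ holds $b+c$. On the honeycomb, one CNOT from $p'$ to $p$ produces $a+c$ and preserves the invariant.

On heavy-hex, each link has its own *stationary* symbol $q$. It holds $q$ plus the last mover that crossed it. Apply CNOTs from the link to $p$, from $p'$ to the link, and from the link to $p$. The labels of $(p',\text{link},p)$ change as follows:
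$$
\begin{aligned}
(a+b,\ q+b,\ b+c)&\to(a+b,\ q+b,\ q+c)\\
&\to(a+b,\ q+a,\ q+c)\\
&\to(a+b,\ q+a,\ a+c).
\end{aligned}\tag{2}
$$
Both invariants are preserved. This is the usual four-gate CNOT across an occupied qubit, with the gate that restores that qubit omitted.

**Symmetry.** Let $\Lambda=\{t\in\mathbb Z^3:|t|=0\}$ and $d_f=\mathbf e_{f+1}-\mathbf e_{f+2}$. A pair $(t,j)\in\Lambda\times\mathbb Z$ acts on the circuit by shifting space by $6t$ and time by $12j$. The pair $(d_f,1)$ fixes every mover of family $f$, and spatial shifts act freely on symbols. Each orbit $X$ of symbols, called a *class*, can therefore be indexed by $z\in\Lambda$ so that
$$(t,j):\ (X,z)\mapsto(X,\ z+t-jv_X).\tag{3}$$
Here $v_X=d_f$ for movers of family $f$, and $v_X=0$ for stationary symbols.

The allowed pairs $(\lambda,\sigma)$ have density $1/6$ in $\mathbb Z^2$, and the shifts act on them through a sublattice of index 72. So each family has 12 classes. There are also $3\cdot36=108$ stationary classes. The circuit has $36\cdot12=432$ orbits of steps (2), and hence 1296 orbits of gates.

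**Lemma 1.** *The unordered pair of classes in the label created by a gate determines the orbit of that gate.*

*Proof.* Take positions modulo $6\Lambda$ and times modulo 12. The class of a mover determines $f$ and $\lambda\bmod6$. It also determines the arrival time at each site of the reduced lane. Indeed, two congruent sites on one lane differ by a multiple of $6d_f$, and $h_f(6d_f)=12$.

For a label $q+a$ or $q+c$, the class of $q$ determines the edge. The family of the mover distinguishes the two cases. For $q+a$, the target is the endpoint that $a$ reaches second, and $\tau$ is its arrival time there. For $q+c$, only one endpoint lies on the reduced lane of $c$. This endpoint is the target, and $\tau$ is the arrival time of $c$ plus two.

For a label $a+c$, name the two families $f$ and $f+1$. Their reduced lanes meet in exactly two sites, $u$ and $u+\mathbf e_{f+2}$, which they traverse in opposite directions. The differences of the arrival times at these sites are thus $D$ and $D+2$, for some $D$. At the target the difference is $\pm2$, and this cannot hold at both sites modulo 12. So the target is determined, and the sign determines which arrival time is $\tau$. ∎

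The gate orbits consequently form the edges of a simple graph $H$ on the 144 classes, with **1296 edges**. Adjacent classes have $v_X\ne v_Y$. On the honeycomb only the 432 edges between movers remain. They join different families, so they form $K_{12,12,12}$.

### 2.3 Covering pairs of blocks

A finite patch soon loses its movers through the boundary, and carrying them back would cost a constant factor. We instead run the circuit briefly, shift the variables slightly, and run it backwards.

**Lemma 2.** *Let $k=s^4$ with $3\nmid s$. Assign disjoint blocks of $k$ variables to the vertices of $H$. A heavy-hex ball of radius $O(\sqrt k)$, holding one suitably placed copy of each variable and zeros elsewhere, can display all pairs between adjacent blocks and return to its initial labels with*
$$1296k^2+O(k^{7/4})$$
*CNOT gates. On the honeycomb the same holds for $K_{12,12,12}$, with $432k^2+O(k^{7/4})$ gates.*

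*Proof.* The proof is the same for both lattices. We may assume that $s$ is large. Put $L=s^2$, and index the block of class $X$ as $x_{X,z}$ with $z\in\Lambda/L\Lambda$.

**Step 1: a finite circuit.** Choose a representative of each gate orbit near the origin, with time in $[1,12]$. Let $S$ consist of their translates by $(t,i)$, where $0\le i<s$ and $t$ ranges over an $L\times L$ box in $\Lambda$.

Let $\mathcal C$ be the backward light cone of $S$ down to time 1. That is, we repeatedly add every earlier gate that shares a qubit with an included gate. Starting from the time-0 labels, $\mathcal C$ reproduces the labels of the infinite circuit.

Light cones grow by $O(1)$ per time step. So $\mathcal C$ fits in a connected parallelogram patch $P$ of side $O(L)$, with a boundary *margin* of width $O(s)$ outside which $S$ contains all gates of times $1,\dots,12s$. The margin has $O(Ls)$ qubits, and hence
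$$|\mathcal C|=|S|+O(Ls^2)=|S|+O(L^2).\tag{4}$$
The given copies of the variables are stored outside $P$, within distance $O(L)$.

**Step 2: covering all pairs.** Let $\omega$ be the cyclic shift of coordinates with $\omega d_f=d_{f+1}$. Substitute variables for symbols by
$$\varphi_{j,r}(X,z)=x_{X,\ z-jv_X+r\omega v_X},\qquad j\in\{0,s,\dots,(s-1)s\},\quad 0\le r<L.$$
Substitution is linear, so all label identities remain true even if two symbols receive the same variable.

Consider the representative gate that creates $(X,z)+(Y,z')$. By (3), its translate by $(t,i)$ creates, under $\varphi_{j,r}$, the pair with indices
$$z+t-(i+j)v_X+r\omega v_X,\qquad z'+t-(i+j)v_Y+r\omega v_Y.$$
Their difference is $z-z'-(i+j)v+r\omega v$, where $v=v_X-v_Y$.

In the basis $d_0,d_1$ of $\Lambda$, the determinant of $(v,\omega v)$ is 1 for $v=\pm d_f$ and 3 for $v=d_f-d_g$. Both are units modulo $L$. As $(i+j,r)$ ranges over $\{0,\dots,L-1\}^2$, the difference takes every value once, and $t$ then fixes the first index. The $sL$ substitutions thus cover every required pair.

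**Step 3: changing the substitution.** We claim that $\varphi_{j,r}$ can be replaced by $\varphi_{j,r+1}$ with $O(L^2)$ gates, at either the beginning or the end of $\mathcal C$.

Let $V$ be the set of symbols present in $P$ at time 0. Regard each label as an edge on $V$. This graph is connected at time 0, since adjacent qubits share a symbol. Every gate has the form $(x+y,y+z)\mapsto(x+y,x+z)$, which preserves both $V$ and connectivity.

For $x=(X,z)$ write $x^+=(X,z+\omega v_X)$, so that $\varphi_{j,r+1}(x)=\varphi_{j,r}(x^+)$. The trajectory of $x^+$ is a bounded translate of that of $x$. In the infinite circuit, a symbol occurs only within distance $O(1)$ of its current position.

Fix one end of $\mathcal C$, and call a symbol *marginal* if it then occurs in the margin. All labels outside the margin belong to a single time, and those in the margin belong to times at most $12s$ away. Therefore:

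- marginal symbols have $O(Ls)$ occurrences in total;
- all occurrences of $x$ and $x^+$ are within distance $O(s)$ of one another;
- if $x$ is not marginal, its occurrences are within distance $O(1)$ of one another, and also of those of $x^+$ when $x^+$ is not marginal.

*Decode.* Choose a spanning tree of the label graph with a non-marginal root $x_0$. For $x\ne x_0$, let $\pi(x)$ be the qubit holding the tree edge from $x$ to its parent. Working outwards from the root, add the parent to $\pi(x)$, which then holds $x$ alone. The parent is read from its own qubit, or from the stored copy if it is the root. Clear each remaining qubit of $P$ by two more additions.

Each addition removes one occurrence of a symbol. By the distance bounds above, the cost is $O(L^2+Ls\cdot s+L)=O(L^2)$.

*Shift.* The movers in $V\setminus\{x_0\}$ split into maximal chains $x,x^+,x^{++},\dots$. A chain can end only next to $x_0$, or at a mover whose time-0 position is within $O(1)$ of the boundary of $P$. So there are $O(L)$ chains.

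In each chain, erase the first variable using its stored copy. Move the others down by successive distant SWAPs, and load the last variable from storage. The chain ends cost $O(L\cdot L)$ in total, and the SWAPs cost $O(L^2+Ls\cdot s)$. Each $\pi(x)$ now holds $\varphi_{j,r+1}(x)$.

*Encode.* Reverse the decoding, using the stored copy of $\varphi_{j,r+1}(x_0)$ for the root. This proves the claim.

**Step 4: the total.** For each $j$, load the initial labels for $\varphi_{j,0}$ from storage with $O(L^3)$ gates. For $r=0,\dots,L-1$, run $\mathcal C$ and $\mathcal C^{-1}$ alternately, applying Step 3 between runs. The inverse circuit displays the same labels in reverse order. Finally, clear $P$ with $O(L^3)$ gates.

By (4), the total is $sL|S|+O(sL^3)$. Since $|S|=1296L^2s$ on heavy-hex and $|S|=432L^2s$ on the honeycomb, the lemma follows. ∎

## 3 Comparison of processors

We now compare the lattices on two circuit families. For the complete graph their optimal leading costs coincide (Section 3.1). For the complete tripartite graph they differ (Section 3.2).

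### 3.1 Fully connected circuits

**Theorem 1.** *For every two-dimensional family of processors there is a constant $c$ such that $K_n$ has*

1. *a unitary network on any member with $n+cn^{4/5}\le N=O(n)$ qubits, and*
2. *a preparation network on any member with exactly $n$ qubits,*

*each with $\binom n2+O(n^{9/5})$ CNOT gates. On every coupling graph, at least $\binom n2$ gates are necessary.*

*Proof.* The lower bound was shown in Section 2.1. For the upper bound we use Wilson's theorem [12]. It states that, for a fixed simple graph $H$ and all sufficiently large $M$, the edges of $K_M$ can be partitioned into copies of $H$ whenever $|E(H)|$ divides $\binom M2$ and the greatest common divisor of the degrees of $H$ divides $M-1$. For our graph, $M\equiv1\pmod{2592}$ ensures both conditions.

Choose $s=\Theta(n^{1/5})$ with $3\nmid s$, and put $k=s^4$. Let $M\le n/k$ be the largest integer congruent to 1 modulo 2592. Form $M$ blocks of $k$ variables, leaving $O(k)$ variables over. For $c$ large enough, $O(k)$ distant SWAPs fill the ball needed in Lemma 2 with ancillas. We undo these SWAPs at the end.

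Partition the complete graph on the blocks into copies of $H$. For each copy, load its 144 blocks into the ball with $O(k\sqrt n)$ gates, apply Lemma 2, and unload them. This displays all pairs from different blocks with
$$\binom M2k^2+O\!\left(M^2(k^{7/4}+k\sqrt n)\right)\le\binom n2+O(n^{9/5})$$
gates.

For the pairs inside a block, swap it onto $k$ connected qubits, apply $k$ stars, and swap it back. For each leftover variable, apply one star on the whole processor. These steps cost $O(n^{3/2}+nk)=O(n^{9/5})$, which proves part 1.

For part 2, keep $\lceil cn^{4/5}\rceil$ qubits in $|0\rangle$ and introduce the variables of all other qubits. Apply part 1 to those variables. Then introduce the remaining variables and apply one star for each, at a further cost of $O(n^{9/5})$. ∎

When the input is arbitrary and no ancilla is available, a modification of Parity Twine [6] still improves the known counts.

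**Proposition 2.** *On $n$-qubit patches of bounded aspect ratio, $K_n$ has a unitary network with $\frac35n^2+O(n^{7/4})$ CNOT gates on the square lattice, and with $\frac34n^2+O(n^{7/4})$ on heavy-hex.*

*Proof.* Take a path, the *spine*, with adjacent *side* qubits, each of which has its own further *outer* neighbour.

- On the square lattice, let the spine snake through every fifth row. There are two side qubits per spine qubit.
- On heavy-hex, let it snake through every second lane of one family. There are two side qubits per four spine qubits.

In a compact layout of $k+1$ such qubits, the spine has $\beta k+O(\sqrt k)$ qubits, with $\beta=1/5$ and $\beta=1/2$ respectively.

Set one spectator variable aside and split the rest into blocks of size $k=\Theta(n^{3/4})$. Move a block onto the layout, with the spectator at one end of the spine. Add each side variable $y$ to its outer variable $y'$. Then add a variable $a$ from a later block to the block's spine and side qubits, and add each outer label to its side qubit. This displays all pairs of $a$ with the block.

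To pass from $a$ to another variable $a'$ of a later block, form $a+a'$ on the qubit of $a'$ and swap it with the spectator. Move it along the spine by the two-gate step of [5, 6],
$$(a+a',\ a+y)\to(a'+y,\ a+y)\to(a'+y,\ a+a').$$
On passing a side qubit, add $a+a'$ to it and then add its outer label $y+y'$. These two gates display both $a'+y$ and $a'+y'$. At the far end, swap with the spectator again and restore $a'$. The next pass runs in the opposite direction.

A pass displays $k$ pairs with $(1+\beta)k+O(\sqrt n)$ gates, and there are at most $n^2/(2k)$ passes. Setting up and restoring a block costs $O(k\sqrt n)$. Stars handle the spectator, the leftover variables and the pairs within blocks in $O(nk+n^{3/2})$ gates. The total is $(1+\beta)n^2/2+O(n^{7/4})$. ∎

### 3.2 Tripartite circuits

Step (2) involves all six pairs among $a,b,c,q$, so it needs an interaction graph containing $K_4$. The next theorem shows that heavy-hex has no equally efficient substitute when the graph is three-colourable.

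**Theorem 3.**

1. *On square or honeycomb patches of bounded aspect ratio, $K_{n/3,n/3,n/3}$ has parity networks with $m+O(n^{9/5})$ CNOT gates, where $m=n^2/3$. The qubit counts are those of Theorem 1.*
2. *There is an absolute constant $\varepsilon>0$ such that every heavy-hex parity network for a three-colourable graph with $n$ vertices and $m$ edges has at least $(1+\varepsilon)m-2n$ CNOT gates. This holds with any number of ancillas.*

*Proof of part 1.* Take $k$ as in Theorem 1. Split each part into $M$ groups of 12 blocks of size $k$, with $O(k)$ variables left over. The triples of groups $(i,j,i+j\bmod M)$ cover each pair of groups from different parts exactly once. Apply the honeycomb version of Lemma 2 to each triple, and finish as in Theorem 1. ∎

*Proof of part 2.* Work on the whole lattice, giving unused qubits the label 0, and order the gates sequentially. Fix a proper three-colouring.

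A label is *live* if it is the sum of two variables of different colours, and *idle* otherwise. We use the same words for the qubit holding it. A gate is *fresh* if it creates a live label that has not appeared before. Let $Q$ be $n$ plus the number of gates that are not fresh.

We will show that there are $O(Q)$ fresh gates. There are at least $m-n$ of them, so this gives $Q\ge\varepsilon m$. The total number of gates is then at least $(m-n)+(Q-n)$, as required.

**Step 1: classifying gates.** Call the following events *bad*:

- introductions of labels, and gates that are not fresh;
- fresh gates with an idle target;
- fresh gates with a live target and a control that is a sum of four variables.

Every nonzero idle label on a qubit results from an event of the first kind. It is overwritten at most once. If it has four variables, it controls at most six gates of the third kind, since their outputs are pairs of those variables. A gate whose target holds 0 is never fresh. Hence there are $O(Q)$ bad events.

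Every other gate is fresh and changes a live label $x+y$ to $x+z$, using the control $y+z$. It is a *slide* if the control is live. In that case $x,y,z$ form a *triangle* with three colours. Otherwise it is a *switch*, and $y,z$ have the same colour. We call a sum of two distinct variables of the same colour a *constant*. Only bad events change an idle label or the live status of a qubit.

For adjacent qubits $u$ (a site) and $e$ (a link), cut time at all bad events that target them or their neighbours. An interval in which both are live is an *epoch* of $(u,e)$. Every epoch begins at a nearby bad event, so there are $O(Q)$ epochs in total. In an epoch, define:

- $d_u,d_e$, the numbers of live neighbours of $u$ and $e$;
- $A$, the number of slides from $e$ to $u$;
- $B$, the number of slides from $u$ to $e$;
- $R$, the number of slides into $u$ or $e$ from other qubits.

Each slide contributes once to some $A$ or $B$. It also contributes to $R$ once for every other live neighbour of its target. Thus
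$$\sum_{\text{epochs}}\Delta=0,\qquad\text{where }\Delta=R-(d_u-1)A-(d_e-1)B.\tag{5}$$

**Step 2: consecutive gates.** Fix an epoch. A *gap* is the interval between two consecutive gates on $\{u,e\}$. Call a variable *special* if it belongs to a constant adjacent to $u$ or $e$. There are at most six special variables, and switches at $u,e$ only exchange special variables.

Call a gap *exceptional* if it, or one of its two bounding gates, creates or overwrites a sum of two special variables at $u$ or $e$. By freshness there are $O(1)$ exceptional gaps. Cutting at them changes the estimates below by $O(1)$, so we assume there are none.

At the start of a gap, the two qubits hold $x+z$ and $x+y$, and $y+z$ has already appeared. Write $x',y',z'$ for the triangle of the next gate, with corresponding colours. A switch preserves the pair of colours in a label, whereas a slide changes it.

*(i) A gap cannot contain exactly one slide.* Suppose it does, and that the slide targets the qubit $p$ that held $x+z$. The two labels must end with different colour pairs. So $p$ ends with $y'+z'$, the other qubit ends with $x'+y'$, and the next gate creates $x'+z'$. Freshness gives $(y',z')\ne(y,z)$ and $(x',z')\ne(x,z)$.

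If $z'=z$, both $x$ and $y$ were switched on the other qubit, and the gap is exceptional. So $z'\ne z$, and both are special. Then $x$ and $y'$ are not special, since $x+z$ is overwritten and $y'+z'$ is created. It follows that $x'=x$ and $y'=y$.

The qubit $p$ has at least two live neighbours, so its only adjacent constant is $z+z'$. Just before the slide it holds $x+z$ or $x+z'$. In the first case the slide repeats $y+z$. In the second case the next gate repeats $x+z'$. Both contradict freshness.

*(ii) In a gap without slides, one qubit keeps a label $x+y$ with $x,y$ not special. The other changes from $x+z$ to $x+z'$ with $z,z'$ special.* Here the next gate creates $y'+z'\ne y+z$, so by symmetry we may take $z'\ne z$. Both are then special. As before, $x$ and $y'$ are not special, so $x'=x$ and $y'=y$.

A *run* is a maximal sequence of gates on $\{u,e\}$ separated by gaps without slides. If there are $\rho$ runs, (i) gives
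$$R\ge2\rho-O(1).\tag{6}$$
By (ii), the triangles of a run of length at least two share two non-special variables $x,y$. Their third variables are special, and are distinct by freshness. The label $x+y$ cannot be recreated, so the same qubit holds it in every gap of the run. If the other qubit has only one adjacent constant, the run has length two.

**Step 3: bounding $\Delta$.** We consider each possible type $(d_u,d_e)$.

- **Type (3,2).** There are no adjacent constants, so all runs have length one. By (6), $\Delta\ge B-O(1)$.
- **Type (3,1).** Only $e$ can be switched, and it has at most one adjacent constant. By freshness, a gate from $u$ to $e$ separates any two switches. Thus at most $B+1$ gaps have no slide, and $\rho\ge A-O(1)$. Hence $\Delta\ge-O(1)$.
- **Type (2,1).** Runs have length at most two, so $A\le2\rho$ and $\Delta\ge-O(1)$.
- **Type (1,2).** The link cannot be switched, so only the first and last gate of a run can target it. Thus $B\le2\rho$ and $\Delta\ge-O(1)$.
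- **Type (1,1).** Here $\Delta=0$.
- **Type (2,2).** We show that $\Delta\ge A/3-O(1)$.

In the last case only $u$ can be switched, by a single constant $z+z'$, so runs have length at most two. Let $\rho_1$ count the runs of length one, and let $g$ count the gaps with at least three slides. Then $A+B=2\rho-\rho_1$ and $R\ge2\rho+g-O(1)$. Hence $\Delta\ge\rho_1+g-O(1)$.

Consider two consecutive runs of length two. Their pairs of non-special variables are disjoint. To see this, let the first run have triangles $\{x,y,z\}$ and then $\{x,y,z'\}$. Afterwards $x+z$ has appeared and is on neither qubit. A second run of length two involving $x$ would have to recreate it. The same applies to $y$.

If the first run ends with a gate into $u$, its non-special variables then have three occurrences on $u,e$. Each slide removes at most one. Similarly, if the second run begins with a gate into $u$, three occurrences of its non-special variables must first be inserted. In either case the gap between the runs has at least three slides.

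So each gate counted by $A$ is itself a run of length one, or it borders such a run, a gap counted by $g$, or an end of the sequence. Therefore $A\le3\rho_1+2g+O(1)$, which gives the claimed bound.

Now sum these bounds over the $O(Q)$ epochs and use (5). We obtain
$$\sum_{\text{type }(3,2)}B+\sum_{\text{type }(2,2)}A=O(Q).$$
Declare these slides bad as well.

**Step 4: the remaining gates.** Suppose that, during some interval, every gate targeting a bounded set $U$ of qubits has its control in $U$, and no label is introduced there. The span of the labels in $U$ is then constant, so only $O(1)$ fresh gates target $U$. We apply this to sets centred at a live qubit, between successive bad events within distance three of it. There are $O(Q)$ such intervals in total.

First, let $e$ be a live link with two live neighbours. Let $U$ consist of:

- $e$;
- its neighbouring sites that have at most two live neighbours;
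- the links at those sites that are idle or have only one live neighbour;
- the idle neighbours of those links.

A gate entering $U$ from outside that was not originally bad must be a slide of one of two kinds. It goes from site to link in type (3,2), or from link to site in type (2,2). Both were declared bad in Step 3. So only $O(Q)$ gates target live links with two live neighbours. Declare these gates bad too.

Finally, let $U$ consist of a live site, its links and their idle neighbours. Alternatively, let it consist of a live link and two idle neighbours. In both cases every gate entering $U$ from outside is now bad. Every live qubit belongs to one of these sets. Hence there are $O(Q)$ fresh gates altogether. ∎

## 4 Limitations and future work

The results are asymptotic. The constants in Theorem 1, including the threshold in Wilson's theorem, are large, and we claim no saving at the device sizes of [1]. The sparse circuits tested there also lie outside the range in which Theorem 3 is informative. We have not estimated $\varepsilon$.

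Optimality refers to parity networks, the model of the best earlier constructions. The lower bounds do not cover arbitrary single-qubit gates or measurement with feed-forward. We count gates and do not optimize depth, so the results do not by themselves predict hardware fidelity.

It remains open whether one gate per pair can be achieved in depth $O(n)$, or by a unitary network with no ancillas. The exact tripartite constant on heavy-hex is also unknown.

## 5 Conclusions

Fully connected IQP circuits can be executed on heavy-hex and square-lattice processors with the same leading CNOT count as with all-to-all connectivity. The overheads of $5/3$ and $4/3$ in the best previous constructions are therefore not imposed by the hardware. For complete tripartite circuits the square lattice still attains the all-to-all count, whereas no heavy-hex parity network does. For this family, a dependence on topology like that observed in [1] persists under every compilation into a parity network.

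## 6 Code availability

This work is theoretical. No code, simulations or hardware experiments were used.

## References

[1] L. Domingo, D. Tarpanov, A. Senokosov and A. Sagingalieva, *eigenkit: A provider-neutral quantum computing library*, arXiv:2611.02979 (2026).

[2] M. Amy, P. Azimzadeh and M. Mosca, *On the controlled-NOT complexity of controlled-NOT–phase circuits*, Quantum Sci. Technol. 4, 015002 (2019).

[3] J. Weidenfeller et al., *Scaling of the quantum approximate optimization algorithm on superconducting qubit based hardware*, Quantum 6, 870 (2022).

[4] W. Lechner, P. Hauke and P. Zoller, *A quantum annealing architecture with all-to-all connectivity from local interactions*, Sci. Adv. 1, e1500838 (2015).

[5] B. Klaver et al., *SWAP-less implementation of quantum algorithms*, arXiv:2408.10907 (2024).

[6] F. Dreier et al., *Connectivity-aware synthesis of quantum algorithms*, arXiv:2501.14020 (2025).

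[7] C. Xu, Z. Liu and Z. Li, *Connectivity-aware synthesis for low-depth generation of all two-body parities*, arXiv:2612.25005 (2026).

[8] Y. Cao, Y. Lu, J. Nie, X. Sun and G. Tian, *Toward minimum graphic parity networks*, arXiv:2509.10070 (2025).

[9] D. Maslov, *Shallow Clifford circuits on square lattices*, arXiv:2611.19671 (2026).

[10] M. B. Hastings and J. Haah, *Dynamically generated logical qubits*, Quantum 5, 564 (2021).

[11] H. T. Kung and C. E. Leiserson, *Systolic arrays (for VLSI)*, in Sparse Matrix Proceedings 1978, SIAM, 256–282 (1979).

[12] R. M. Wilson, *Decompositions of complete graphs into subgraphs isomorphic to a given graph*, Congressus Numerantium XV, 647–659 (1976).
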